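# A SHORT PROOF OF THE TOPOLOGICAL REFLEXIVITY OF THE AUTOMORPHISM AND ISOMETRY GROUPS OF SOME STANDARD $C^*$-ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár proved that the $C^*$-algebra of compact perturbations of block diagonal operators with finitely many blocks has topologically reflexive automorphism and isometry groups. We give a short elementary proof which treats the two groups together. We then show that the argument also applies to certain algebras with infinitely many blocks.

## 1. Introduction and Statement of the Result

Let $\mathcal G$ be a set of bounded linear maps on a Banach space $X$. A bounded linear map $\Phi$ on $X$ is *approximately locally in* $\mathcal G$ if $\Phi(x)$ lies in the norm closure of $\mathcal Gx$ for each $x\in X$. When all such maps belong to $\mathcal G$, one calls $\mathcal G$ *topologically reflexive*. We consider two groups attached to a $C^*$-algebra: its surjective linear isometries and its automorphisms. Automorphisms need not preserve adjoints; it is classical that they are bounded.

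The study of local maps on operator algebras goes back to Kadison [Kad2] and to Larson and Sourour [LaSo]. Let $H$ be a separable infinite dimensional complex Hilbert space. Brešar and Šemrl [BrSe] showed that local automorphisms of $\mathcal B(H)$ are automorphisms. The topological reflexivity of both groups of $\mathcal B(H)$ is due to Molnár [Mol1], following his work with Batty [BaMo]. In [Mol2] he found a proper subalgebra which contains the ideal $\mathcal C(H)$ of compact operators and has the same property.

To describe it, write $H$ as the orthogonal sum of nonzero closed subspaces $H_i$, with projections $P_i$. Let $\mathcal B(\{H_i\})$ be the algebra of operators leaving each $H_i$ invariant, and put
$$\mathcal A=\mathcal C(H)+\mathcal B(\{H_i\}).$$

**Theorem 1.1** ([Mol2, Theorem 1.1]). *If there are finitely many subspaces $H_i$, then both the automorphism group and the isometry group of $\mathcal A$ are topologically reflexive.*

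The only earlier proof we know is that of [Mol2]. It first shows that the given map is a Jordan homomorphism, using second adjoints, a lemma of [Mol1] on infinite sums of idempotents, and the Civin–Yood theorem on Jordan ideals. It then applies a modification of Hou's theorem on rank-one preservers [Hou]. Surjectivity is obtained by locating the noncompact entries of two operator matrices. Theorems of Herstein, Kadison and Russo–Dye are used as well.

Of these results we need only Kadison's description of surjective isometries, and the Jordan step disappears. A rank computation gives directly an operator $T$ with $\Phi(A)T=TA$ for all $A\in\mathcal A$, up to transposition. One inequality shows that $T$ is invertible. Surjectivity of $\Phi$ then follows because $\mathcal A$ is the commutant of the $P_i$ modulo compact operators.

Several ingredients are borrowed. Recovering $T$ from one column of rank-one operators is the method of Eidelheit and Chernoff (see [Che]), and the alternative which opens the proof of Lemma 2.1 is the usual first step for rank-one preservers. From [Mol1, Mol2] we take the idea of using separability to remove the part of $\Phi$ which vanishes on compact operators. We carry it out differently, with the anticommuting matrices of Jordan and Wigner. The shift argument which excludes antiautomorphisms is from [Mol2].

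The last section contains a remark on infinitely many blocks and an open problem. The separate results of [Mol2] on extensions of $\mathcal C(H)$ by commutative algebras are not discussed here.

## 2. Proofs

We first fix notation. A projection is a self-adjoint idempotent, a symmetry is a self-adjoint unitary, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle x$. The transpose $A^{tr}$ is taken in an orthonormal basis made up of bases of the $H_i$, so that $\mathcal A^{tr}=\mathcal A$ and $P_i^{tr}=P_i$. The spectral theorem, applied separately in $\mathcal C(H)$ and in $\mathcal B(\{H_i\})$, shows that the projections of $\mathcal A$ span a dense subspace of $\mathcal A$.

Two elementary facts will be used repeatedly.

**(R)** If $a\otimes b+c\otimes d$ has rank at most one, then $a,c$ are linearly dependent or $b,d$ are linearly dependent.

**(O)** If a linear map $\Phi$ sends projections to idempotents, then $\Phi(P)\Phi(Q)=0$ for mutually orthogonal projections $P,Q$.

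For (O), note that $X=\Phi(P)$, $Y=\Phi(Q)$ and $X+Y$ are idempotents. Hence $XY=-YX$, which gives $XY=-XYX=YX$ and so $XY=0$.

**Lemma 2.1.** *Let $\Phi:\mathcal A\to\mathcal B(H)$ be a bounded linear map which sends nonzero projections to nonzero idempotents, and rank-one operators to operators of rank at most one. After replacing $\Phi$ by $\Phi(\cdot)^{tr}$ if necessary, there is an operator $T\in\mathcal B(H)$, bounded below, such that*
$$\Phi(A)T=TA\qquad(A\in\mathcal A)\tag{1}$$
*and $\operatorname{rng}\Phi(F)\subset\operatorname{rng}T$ for every finite rank operator $F$.*

*Proof.* Fix a unit vector $e$ and write $\Phi(e\otimes e)=u\otimes v\ne0$. For each $x\in H$, both $\Phi(x\otimes e)$ and $\Phi(x\otimes e)+u\otimes v$ have rank at most one. By (R), $\Phi(x\otimes e)$ lies in $H\otimes v$ or in $u\otimes H$. As $H$ is not the union of two proper subspaces, one of these alternatives holds for all $x$. Transposition interchanges them, so we may assume that
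$$\Phi(x\otimes e)=Tx\otimes v\qquad(x\in H).$$
Here $T$ is linear and bounded, and $Te=u$.

We claim that
$$Tx\in\operatorname{rng}\Phi(x\otimes x)\qquad(\|x\|=1).\tag{2}$$
This is clear for $x\in\mathbb Ce$. Otherwise $x\otimes x-e\otimes e$ is self-adjoint of rank two and trace zero. It therefore equals $\lambda(P-Q)$, with $\lambda>0$ and mutually orthogonal rank-one projections $P,Q$. Write $\Phi(x\otimes x)=a\otimes b\neq0$. By (O), the operator
$$a\otimes b-u\otimes v=\lambda\bigl(\Phi(P)-\Phi(Q)\bigr)$$
has the two nonzero eigenvalues $\pm\lambda$, so $b$ and $v$ are linearly independent. But $a\otimes b+Tx\otimes v=\Phi(x\otimes(x+e))$ has rank at most one. By (R), $Tx\in\mathbb Ca$, which is (2).

Now let $P\in\mathcal A$ be any projection and $x$ a unit vector. If $Px=0$, then (O) and (2) give $\Phi(P)Tx=0$. If $Px=x$, we apply this to $P-x\otimes x$ and get $\Phi(P)Tx=\Phi(x\otimes x)Tx=Tx$. Thus $\Phi(P)T=TP$, and (1) follows by linearity and continuity.

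For a unit vector $x$, (1) gives $\Phi(e\otimes x)Tx=Te=u$, whence $\|u\|\le\|\Phi\|\,\|Tx\|$. So $T$ is bounded below. In particular, by (2), $Tx$ spans the range of $\Phi(x\otimes x)$. The last assertion follows, since the operators $x\otimes x$ span the finite rank operators. $\square$

The next lemma is where separability enters.

**Lemma 2.2.** *Let $K$ be a separable Hilbert space, and let $\Psi:\mathcal A\to\mathcal B(K)$ be a bounded linear map which sends projections to idempotents and finite rank operators to $0$. Let $L_1,L_2,\dots$ be mutually orthogonal subspaces, each contained in some $H_i$, with $\dim L_n=2^{k_n}$ for integers $k_n\to\infty$. Then $\Psi(E)=0$, where $E$ is the projection onto $\bigoplus_nL_n$.*

*Proof.* A space of dimension $2^k$ carries $k+1$ pairwise anticommuting symmetries. Indeed, start with $1$ on $\mathbb C$. To pass from $k$ to $k+1$, replace each symmetry $R$ by $\begin{pmatrix}R&0\\0&-R\end{pmatrix}$ and adjoin $\begin{pmatrix}0&I\\I&0\end{pmatrix}$.

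Choose such symmetries $R_{n,0},\dots,R_{n,k_n}$ on $L_n$ and put
$$S_t=\bigoplus_nR_{n,\lfloor tk_n\rfloor}\in\mathcal A\qquad(0\le t\le1),$$
with $S_t=0$ on $\ker E$. Let $s\ne t$. For all but finitely many $n$ we have $\lfloor sk_n\rfloor\ne\lfloor tk_n\rfloor$, and then $(S_s-S_t)/\sqrt2$ is a symmetry on $L_n$. Hence $S_s-S_t$ differs by a finite rank operator from $\sqrt2(P-Q)$, where $P,Q\in\mathcal A$ are mutually orthogonal projections with sum $E$.

By (O), $\Psi(S_s-S_t)^2=2\Psi(E)$. Since $\|S_s-S_t\|\le2$, we obtain
$$\|\Psi(E)z\|\le\|\Psi\|\,\|\Psi(S_s)z-\Psi(S_t)z\|\qquad(z\in K,\ s\ne t).$$
A separable space contains no uncountable uniformly separated family, so $\Psi(E)z=0$. $\square$

For the rest of this section the number of the subspaces $H_i$ is finite. At least one of them is then infinite dimensional.

**Proposition 2.3.** *Let $\Phi$ satisfy the hypotheses of Lemma 2.1, and let $\Phi(I)=I$. Then there is an invertible $T\in\mathcal B(H)$ such that*
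$$\Phi(A)=TAT^{-1}\quad(A\in\mathcal A)\qquad\text{or}\qquad\Phi(A)=TA^{tr}T^{-1}\quad(A\in\mathcal A).\tag{3}$$

*Proof.* Passing to $\Phi(\cdot)^{tr}$ interchanges the two forms in (3). So it suffices to show that the operator $T$ of Lemma 2.1 is onto. Its range is closed and, by (1), invariant under each $\Phi(A)$. Let $\Psi(A)$ be the operator induced by $\Phi(A)$ on $K=H/\operatorname{rng}T$. By Lemma 2.1, $\Psi$ vanishes on finite rank operators, and it sends projections to idempotents.

Cut each finite dimensional $H_i$ into orthogonal lines, and each infinite dimensional $H_i$ into orthogonal pieces of dimensions $1,2,4,\dots$. Lemma 2.2, applied to all these pieces, gives $\Psi(I)=0$. But $\Psi(I)$ is the identity of $K$, so $K=\{0\}$. $\square$

*Proof of Theorem 1.1.* By a Jordan automorphism of $\mathcal A$ we mean a bounded linear bijection $J$ of $\mathcal A$ preserving the product $A\circ B=AB+BA$. Such a map is unital and preserves nonzero idempotents. It also preserves the product $ABA$, because $2ABA=A\circ(A\circ B)-A^2\circ B$. Since $A(x\otimes y)A=Ax\otimes A^*y$, an element $A$ has rank at most one exactly when $\dim A\mathcal AA\le1$. So $J$ preserves this property too, and by Proposition 2.3 it has one of the forms (3). In particular $[J(P_i),J(A)]=\pm J([P_i,A])$ is compact for all $A\in\mathcal A$, that is,
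$$[J(P_i),B]\in\mathcal C(H)\qquad(B\in\mathcal A).\tag{4}$$

The two groups are handled by the following claim.

**Claim.** *Let $\Phi:\mathcal A\to\mathcal A$ be a bounded linear map which sends rank-one operators to operators of rank at most one. Suppose that for each projection $P\in\mathcal A$ there are Jordan automorphisms $J_n$ with $\Phi(P)=\lim_nJ_n(P)$. Then $\Phi$ has one of the forms (3) and is surjective.*

Indeed, $\Phi(I)=I$, and a norm limit of nonzero idempotents is a nonzero idempotent. So Proposition 2.3 applies. In both cases of (3) we have $\Phi(\mathcal A)=T\mathcal AT^{-1}$ and $\Phi(P_i)=TP_iT^{-1}$. Let $B\in\mathcal A$ and put $C=T^{-1}BT$. Passing to the limit in (4), we see that
$$[P_i,C]=T^{-1}[\Phi(P_i),B]\,T$$
is compact for every $i$. Hence $P_iCP_j$ is compact for $i\ne j$, and so $C=\sum_{i,j}P_iCP_j\in\mathcal A$. Thus $B\in\Phi(\mathcal A)$, and the Claim is proved.

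*Automorphisms.* Let $\Phi$ be approximately locally in the automorphism group. The operators of rank at most one form a norm closed set, so the Claim applies. It remains to exclude the second form in (3).

Let $V\in\mathcal A$ act as a unilateral shift on an infinite dimensional $H_i$ and as the identity on $H_i^\perp$. The second form would give $\Phi(V)\Phi(V^*)=\Phi(V^*V)=I$. Then $\|J(V)\Phi(V^*)-I\|<1$ for some automorphism $J$. So $J(V)$, and hence $V$, would have a right inverse in $\mathcal A$. This is impossible, since $V$ is not onto.

*Isometries.* Kadison's theorem [Kad1, Theorem 7] states that every surjective linear isometry of a unital $C^*$-algebra has the form $A\mapsto UJ(A)$, where $U$ is a unitary of the algebra and $J$ is a Jordan automorphism preserving adjoints. On $\mathcal A$, such a $J$ has one of the forms (3), so these isometries preserve unitaries and rank.

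Let $\Phi$ be approximately locally in the isometry group. Then $\Phi$ is isometric, preserves unitaries, and sends rank-one operators to operators of rank at most one. We must show that it is onto. Replacing $\Phi$ by $\Phi(I)^*\Phi(\cdot)$, we may assume that $\Phi(I)=I$.

Let $P\in\mathcal A$ be a projection and $Q=\Phi(P)$. For $|\lambda|=1$ the operator $I+(\lambda-1)P$ is unitary. Hence so is $I+(\lambda-1)Q$, which gives
$$(\lambda-1)Q+(\bar\lambda-1)Q^*+(2-\lambda-\bar\lambda)Q^*Q=0.$$
The functions $1,\lambda,\bar\lambda$ are linearly independent on the circle, and the coefficient of $\lambda$ gives $Q=Q^*Q$. Writing $Q=\lim_nU_nJ_n(P)$ by Kadison's theorem, we get
$$\Phi(P)=Q^*Q=\lim_nJ_n(P).$$
By the Claim, $\Phi$ is onto. $\square$

## 3. Remarks and an Open Problem

Problem 3.1 of [Mol2] asks whether the two groups are always topologically nonreflexive when there are infinitely many blocks. It is observed there that they are nonreflexive if the dimensions of the blocks are bounded. The proof above shows that the answer is negative in general. For the related algebra $\ell_\infty(\mathbb N,\mathcal B(H))$, reflexivity was proved in [Mol3].

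We use the following theorem of Johnson and Parrott [JoPa, Theorem 2.1]: an operator which commutes modulo $\mathcal C(H)$ with an abelian von Neumann algebra $\mathcal D$ on $H$ belongs to $\mathcal D'+\mathcal C(H)$.

**Proposition 3.1.** *Suppose that there are infinitely many subspaces $H_i$ and that $\dim H_i\to\infty$, infinite dimensions being allowed. Then the isometry group of $\mathcal A$ is topologically reflexive. If some $H_i$ is infinite dimensional, then the automorphism group is topologically reflexive too.*

*Proof.* Lemmas 2.1 and 2.2 hold for any number of blocks. Apart from providing the shift $V$, finiteness was used twice.

The first use was to get $\Psi(I)=0$ in Proposition 2.3. Now cut each infinite dimensional $H_i$ into pieces of dimensions $2^i,2^{i+1},\dots$. In each finite dimensional $H_i$ choose a single piece, whose dimension is the largest power of $2$ not exceeding $\dim H_i$. Lemma 2.2 gives $\Psi(E)=0$ for the projection $E$ onto the sum of all pieces. In a finite dimensional block the piece has more than half the dimension, so a second such choice yields a projection $E'\ge I-E$ with $\Psi(E')=0$. By (O), $\Psi(I-E)=\Psi(I-E)\Psi(E')=0$. Hence $\Psi(I)=0$.

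The second use was to get $C\in\mathcal A$ in the Claim. Let $\mathcal D$ be the von Neumann algebra generated by the $P_i$. Every projection of $\mathcal D$ equals its transpose and commutes with $\mathcal A$ modulo $\mathcal C(H)$. It can therefore replace $P_i$ in (4) and in the proof of the Claim. So $C$ commutes modulo $\mathcal C(H)$ with these projections, and hence with $\mathcal D$. The Johnson–Parrott theorem gives $C\in\mathcal D'+\mathcal C(H)=\mathcal A$. $\square$

If all the $H_i$ are finite dimensional and $\dim H_i\to\infty$, this proof still shows that a map approximately locally in the automorphism group is an automorphism or an antiautomorphism. The group is then topologically reflexive exactly when the following question, which we leave open, has a positive answer.

**Problem 3.2.** *Let the $H_i$ be finite dimensional with $\dim H_i\to\infty$. Is there an $A\in\mathcal A$ such that $A^{tr}$ is not a norm limit of images of $A$ under automorphisms of $\mathcal A$?*

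## References

[BaMo] C. J. K. Batty and L. Molnár, *On topological reflexivity of the groups of \*-automorphisms and surjective isometries of $B(H)$*, Arch. Math. **67** (1996), 415–421.

[BrSe] M. Brešar and P. Šemrl, *On local automorphisms and mappings that preserve idempotents*, Studia Math. **113** (1995), 101–108.

[Che] P. R. Chernoff, *Representations, automorphisms, and derivations of some operator algebras*, J. Funct. Anal. **12** (1973), 275–289.

[Hou] J. C. Hou, *Rank-preserving linear maps on $B(X)$*, Sci. China Ser. A **32** (1989), 929–940.

[JoPa] B. E. Johnson and S. K. Parrott, *Operators commuting with a von Neumann algebra modulo the set of compact operators*, J. Funct. Anal. **11** (1972), 39–61.

[Kad1] R. V. Kadison, *Isometries of operator algebras*, Ann. of Math. **54** (1951), 325–338.

[Kad2] R. V. Kadison, *Local derivations*, J. Algebra **130** (1990), 494–509.

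[LaSo] D. R. Larson and A. R. Sourour, *Local derivations and local automorphisms of $B(X)$*, Proc. Sympos. Pure Math. **51**, Part 2 (1990), 187–194.

[Mol1] L. Molnár, *The set of automorphisms of $B(H)$ is topologically reflexive in $B(B(H))$*, Studia Math. **122** (1997), 183–193.

[Mol2] L. Molnár, *Reflexivity of the automorphism and isometry groups of some standard operator algebras*, arXiv:math/9705211 (1997).

[Mol3] L. Molnár, *The automorphism and isometry groups of $\ell_\infty(\mathbb N,\mathcal B(H))$ are topologically reflexive*, arXiv:math/9706213 (1997).
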